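\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Minimal Wigner entropy and the purity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum was recently found not to minimize the Shannon entropy among nonnegative Wigner functions. The best general lower bound has remained the purity bound, $\ln 2\pi$ per mode.

We show that this bound is not optimal for any number of modes. For one mode the entropy is at least $\ln 2\pi+\frac1{30}$. For $n$ modes with bounded energy per mode, it exceeds $n\ln 2\pi$ by an amount proportional to $n$.

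In the other direction, we construct states with exponentially small total energy whose entropy lies below that of the vacuum by an amount proportional to $n$, the largest possible order. In particular the energy-constrained minimum is not additive. The exact value of the minimum is not determined here.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

Entropic uncertainty relations usually treat position and momentum through their separate distributions. When the Wigner function $W_\rho$ of a state $\rho$ on $L^2(\R^n)$ is nonnegative, it is a joint probability density, and one can ask how small its entropy
\begin{equation}
h(\rho)=-\int_{\R^{2n}}W_\rho\ln W_\rho\,dx\,dp
\end{equation}
can be. Such states are called Wigner-positive, $h(\rho)$ is their Wigner entropy, and $n$ is the number of modes. We take $\hbar=1$ and write $N$ for the total photon number operator.

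Pure Gaussian states have $h=n(1+\ln\pi)$. Van Herstraeten and Cerf \cite{VC} conjectured that this is the minimum for one mode. Counterexamples were given by He \cite{He} and by Van Herstraeten, Cerf and Chabaud \cite{VCC}; see also \cite{LQ}. The problem of finding the best lower bound is posed in \cite{VCC} and appears in the collection of open problems \cite{Wag}.

Our results are of two kinds. Section \ref{s11} gives new lower bounds, and Section \ref{s12} gives states of low entropy.

\subsection{Beyond the purity bound}\label{s11}

Jensen's inequality and Moyal's identity give the purity bound
\begin{equation}\label{purity}
h(\rho)\geqslant n\ln 2\pi-\ln\tr\rho^2\geqslant n\ln2\pi ,
\end{equation}
see \cite{DP,QG}. For $n=1$ it lies below the vacuum value by $\ln(e/2)\approx0.307$.

Equality with $n\ln2\pi$ would require a pure state whose Wigner function is constant on its support, and Hudson's theorem \cite{Hud} rules this out. It does not rule out sequences of states approaching the bound. Our first result does, with no assumption on the energy.

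\begin{theorem}[The purity bound is not optimal]\label{T1}
Every Wigner-positive state of one mode satisfies
\begin{equation}
h(\rho)\geqslant\ln2\pi+\frac1{30}.
\end{equation}
For $n$ modes, $h(\rho)\geqslant n\ln2\pi+4^{-n}/(3e)$.
\end{theorem}

The closest earlier statement that we know is reported in \cite{He} from a companion paper. At fixed $n$ and fixed energy, the R\'enyi entropy of order $2-\delta$ falls below its vacuum value by at most $O(\delta/\ln(1/\delta))$. Since R\'enyi entropies decrease with the order, this yields an unspecified improvement of (\ref{purity}) that depends on $n$ and on the energy.

Theorem \ref{T1} leaves open whether $\ln2\pi$ is the correct constant \emph{per mode}. An error $o(n)$ allows the purity to tend to zero, so one cannot argue by closeness to a pure state. At any finite energy per mode, the answer is again negative.

\begin{theorem}[A gap proportional to the number of modes]\label{T2}
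Every Wigner-positive state of $n$ modes with $\tr N\rho\leqslant En$ satisfies
\begin{equation}
h(\rho)\geqslant n\left(\ln2\pi+e^{-9000(E+1/2)}\right).
\end{equation}
\end{theorem}

The idea is to follow the logarithm of the Wigner function along a dilation, starting from a typical point. If (\ref{purity}) is almost an equality, the $L^1$ norm controls the outward direction and the $L^2$ norm controls the inward one. The two bounds have different slopes, which produces a corner. After a slight Gaussian smoothing the dilation parameter can be made complex, and the corner contradicts subharmonicity.

\subsection{Low entropy near the vacuum}\label{s12}

By (\ref{purity}), the deficit $n(1+\ln\pi)-h(\rho)$ is at most $n\ln(e/2)$. Using tensor powers, He \cite{He} obtained states with total energy tending to zero and a deficit that diverges, at a rate below $n^{0.26}$. We reach the order $n$, at exponentially small energy.

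\begin{theorem}[Linear deficit at exponentially small energy]\label{T3}
There is $c>0$ such that for every sufficiently large $n$ some Wigner-positive state $\rho$ of $n$ modes satisfies
\begin{equation}
\tr N\rho\leqslant e^{-cn},\qquad h(\rho)\leqslant n(1+\ln\pi-c).
\end{equation}
\end{theorem}

Let $h_n(E)$ be the infimum of $h(\rho)$ over Wigner-positive states of $n$ modes with $\tr N\rho\leqslant En$. Tensor products show that it is subadditive in $n$, so $h_n(E)/n$ converges. Theorems \ref{T2} and \ref{T3} exclude both natural candidates for the limit.

\begin{corollary}[Minimal entropy per mode]\label{C1}
For every $0<E<\infty$, with $c>0$ independent of $E$,
\begin{equation}
\ln2\pi<\lim_{n\to\infty}\frac{h_n(E)}n\leqslant1+\ln\pi-c .
\end{equation}
\end{corollary}

These results fall short of a complete solution of the problem in \cite{VCC}. We do not find the exact infimum, or decide whether it is attained. We also do not know whether the dependence on $E$ in Theorem \ref{T2} can be removed. The constants in Theorems \ref{T2} and \ref{T3} are very small, and those two statements are meant to identify the order in $n$.

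\subsection{Proofs}

Theorem \ref{T1} is contained in Theorem \ref{thmA} of Section \ref{s32}.

Theorem \ref{T2} is restated as Theorem \ref{thmB} in Section \ref{s43}.

Theorem \ref{T3} is restated as Theorem \ref{thmC} in Section \ref{s52}.

\subsection{Organization of the paper}

Section \ref{s2} fixes the conventions. Section \ref{s3} bounds the Wigner function in the tails of a marginal. Section \ref{s4} studies smoothed Wigner functions in complex directions and carries out the dilation argument. Section \ref{s5} constructs the states of low entropy and compares them with the one-mode results. Sections \ref{s3}, \ref{s4} and \ref{s5} can be read independently.

\section{Definitions and notations}\label{s2}

A state is a positive operator of trace one. Write $\rho=\sum_j|\psi_j\rangle\langle\psi_j|$, with representatives chosen so that the position density $r=\sum_j|\psi_j|^2$ is finite everywhere. Set
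\[
K(x,y)=\sum_j\psi_j(x+\tfrac y2)\,\overline{\psi_j(x-\tfrac y2)} .
\]
Then $K(x,-y)=\overline{K(x,y)}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{kernel}
|K(x,y)|^2\leqslant r(x+\tfrac y2)\,r(x-\tfrac y2),\qquad\int|K(x,y)|\,dy\leqslant2^n .
\end{equation}
The Weyl symbol of $\rho$, its Wigner function and the phase-space measure are
\begin{equation}
w(x,p)=\int K(x,y)e^{-ip\cdot y}dy,\qquad W_\rho=\frac w{(2\pi)^n},\qquad d\lambda=\frac{dx\,dp}{(2\pi)^n}.
\end{equation}
The map $\rho\mapsto W_\rho$ extends linearly to trace-class operators. By Plancherel's theorem,
\begin{equation}\label{moyal}
\int w^2d\lambda=\iint|K|^2dx\,dy=\tr\rho^2\leqslant1 .
\end{equation}

If $w\geqslant0$, then $\Prob=w\,d\lambda$ is a probability measure whose marginals are the position and momentum distributions of $\rho$. In particular
\[
\int(|x|^2+|p|^2)\,d\Prob=n+2\tr N\rho .
\]
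We work with the excess entropy
\begin{equation}
H(\rho)=h(\rho)-n\ln2\pi=-\int w\ln w\,d\lambda\in[0,\infty].
\end{equation}
It is additive under tensor products. It is also invariant under the unitary dilations, which act on phase space by $(x,p)\mapsto(ax,p/a)$.

For $s>0$, let $\gamma_s$ be the centered Gaussian density on $\R^n$ with covariance $sI$. The convolution of $w$ with $\gamma_s$ in the variable $p$ is
\begin{equation}\label{smooth}
w_s(x,p)=\int K(x,y)e^{-ip\cdot y-s|y|^2/2}dy .
\end{equation}
Gaussian-smoothed Wigner functions extend to entire functions with Gaussian growth in the imaginary directions, see \cite{AMP}. The version that we need follows from (\ref{kernel}) and (\ref{smooth}): $w_s$ is entire in $p$, and
\begin{equation}\label{growth}
|w_s(x,p+\zeta)|\leqslant2^ne^{|\Im\zeta|^2/2s},\qquad\zeta\in\C^n .
\end{equation}

\section{A bound without energy constraint}\label{s3}

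\subsection{Entropy on a line}

The following estimate is an application of the classical method of harmonic majorants for conjugate functions.

\begin{lemma}[Entropy and the Fourier $L^1$ norm]\label{line}
Let $k\in L^1(\R)$ satisfy $k(-y)=\overline{k(y)}$, and suppose that $f(p)=\int k(y)e^{-ipy}dy$ is nonnegative and integrable. If $\alpha>0$ and $2\int_0^\infty|k|\leqslant\alpha$, then
\begin{equation}
\int f\ln f\leqslant\ln\Big(\frac{\sqrt e}2\,\alpha\Big)\int f .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} By homogeneity take $\alpha=1$. Put $G(p)=2\int_0^\infty k(y)e^{-ipy}dy$. Then $\Re G=f$, so $G$ takes values in the half-disc $D=\{|\zeta|\leqslant1,\ \Re\zeta\geqslant0\}$.

Since $f\in L^1\cap L^\infty$, both $k$ and $G$ belong to $L^2$. For $j\geqslant2$, the integrable function $G^j$ is the Fourier transform of a $j$-fold convolution, which is continuous and supported in $[0,\infty)$. This convolution vanishes at the origin, so
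\begin{equation}\label{powers}
\int G^j\,dp=0,\qquad j\geqslant2 .
\end{equation}

Let $V$ be the Poisson integral, in the unit disc, of $\cos\theta\,\ln|\cos\theta|$. This boundary function is even, changes sign under $\theta\mapsto\pi-\theta$, and has a square-integrable derivative. Hence
\[
V(\zeta)=\Re\sum_{j\ \mathrm{odd}}c_j\zeta^j,\qquad c_j\in\R,\qquad\sum|c_j|<\infty,
\]
and $V$ vanishes on the imaginary axis. The expansion $\ln|\cos\theta|=-\ln2+\cos2\theta-\cdots$ gives
\[
c_1=\frac1\pi\int_0^{2\pi}\cos^2\theta\,\ln|\cos\theta|\,d\theta=\frac12-\ln2 .
\]
The function $\Re\zeta\,\ln\Re\zeta$ is convex on $D$, hence subharmonic, and it equals $V$ on $\partial D$. Therefore $f\ln f\leqslant V(G)$. We may integrate the series term by term, because $|G|^j\leqslant|G|^2$ for $j\geqslant3$. By (\ref{powers}) the result is $\int f\ln f\leqslant c_1\int f$, as claimed.

\subsection{The contribution of the tails}\label{s32}

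\begin{theorem}[Explicit lower bound]\label{thmA}
Let $\rho$ be a Wigner-positive state of $n$ modes. Let $c>0$ be such that $\sigma=4^{1-n}c^2/e\leqslant1$. Then
\begin{equation}\label{explicit}
H(\rho)\geqslant1-\ln c-\frac{\tr\rho^2}c+\frac\sigma{12}+\frac{\sigma^2}{160}.
\end{equation}
In particular $H(\rho)\geqslant4^{-n}/(3e)$, and $H(\rho)\geqslant1/30$ if $n=1$.
\end{theorem}

\noindent{\bf Remark:} {\em Inequality (\ref{tail}) below is a quantitative form of the familiar fact that a Wigner function vanishes outside the convex hull of the position support. It involves only quantiles, which is why no moments are needed.}

\medskip
\noindent{\bf Proof:} We may assume $H(\rho)<\infty$. Let $u=u(x_1)$ be the distribution function of $x_1$. Under $\Prob$ it is uniform on $(0,1)$.

When $y_1>0$, the points $x\pm y/2$ lie on opposite sides of the hyperplane through $x$ orthogonal to the first axis. Thus (\ref{kernel}) and the Cauchy--Schwarz inequality give
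\begin{equation}\label{tail}
2\int_{y_1>0}|K(x,y)|\,dy\leqslant2^{n+1}\sqrt{u(1-u)} .
\end{equation}
For almost every $(x,p_2,\dots,p_n)$, apply Lemma \ref{line} to $w$ as a function of $p_1$. With expectations taken under $\Prob$, we obtain
\begin{equation}\label{cond}
\E[\ln w\mid x,p_2,\dots,p_n]\leqslant\ln A(u),\qquad A(u)=2^n\sqrt{e\,u(1-u)} .
\end{equation}

Define $\psi(a)=a-1-\ln a$ for $0<a\leqslant1$, and $\psi(a)=0$ for $a>1$. Then $a-1-\ln a\geqslant\psi(a)$ for all $a>0$, and $t\mapsto\psi(e^t)$ is convex and nonincreasing. By (\ref{moyal}), (\ref{cond}) and the conditional Jensen inequality,
\[
\frac{\tr\rho^2}c-1+\ln c+H(\rho)\geqslant\E\,\psi(w/c)\geqslant\int_0^1\psi(A(u)/c)\,du .
\]
On each half of $(0,1)$ substitute $a=A(u)/c$, so that $|1-2u|=\sqrt{1-\sigma a^2}$. The last integral becomes
\[
\int_0^1\frac{\sigma a\,\psi(a)}{\sqrt{1-\sigma a^2}}\,da\geqslant\int_0^1\Big(\sigma a+\frac{\sigma^2a^3}2\Big)\psi(a)\,da=\frac\sigma{12}+\frac{\sigma^2}{160}.
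\]
This proves (\ref{explicit}).

The choice $c=1$ gives $H(\rho)\geqslant4^{-n}/(3e)$. For $n=1$ take $c=1.08$. Then $\sigma>0.429$ and $1-\ln c-1/c>-0.0029$, so
\[
H(\rho)>-0.0029+0.0357+0.0011>\tfrac1{30}.
\]
This ends the proof.

\section{The regime of many modes}\label{s4}

\subsection{Estimates for smoothed Wigner functions}

Bounded position does not imply bounded frequency in $p$, since two distant wave packets can create fast fringes near the origin. The trace condition does, however, give a decomposition into pieces of bounded frequency \emph{width}, with no loss depending on the dimension.

\begin{lemma}[Decomposition into frequency bands]\label{bands}
Let $\rho$ be a state and $R>0$. There are a probability measure $\mu$ on $\R^n$ and functions $K^\xi(x,y)$, vanishing unless $|x|\leqslant R$ and $|y-\xi|\leqslant6R$, such that
\begin{equation}\label{bandnorm}
\int\|K^\xi\|_{L^2}^2\,d\mu(\xi)\leqslant1 .
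\end{equation}
Moreover $\int K^\xi d\mu=K$ and $\int|K^\xi|\,d\mu=|K|$ almost everywhere on $\{|x|\leqslant R\}$.
\end{lemma}

\noindent{\bf Proof:} Use the variables $a=x+y/2$ and $b=x-y/2$, for which $da\,db=dx\,dy$. Let $\mu$ be the image of $r(b)\,db$ under $b\mapsto-2b$, and put
\[
\beta(a)=\int_{|a+b|\leqslant2R}r(b)\,db=\mu\{\xi:|a-\xi/2|\leqslant2R\}.
\]
By (\ref{kernel}), $K$ vanishes almost everywhere on $\{|x|\leqslant R,\ \beta(a)=0\}$. Set $K^\xi=0$ where $\beta(a)=0$, and elsewhere
\[
K^\xi(x,y)=\frac{K(x,y)}{\beta(a)}\,\mathbf 1_{\{|x|\leqslant R\}}\,\mathbf 1_{\{|a-\xi/2|\leqslant2R\}} .
\]
The support property and the two identities follow directly. Finally,
\[
\int\|K^\xi\|_{L^2}^2\,d\mu\leqslant\iint_{|a+b|\leqslant2R,\ \beta(a)>0}\frac{r(a)r(b)}{\beta(a)}\,da\,db\leqslant1 .
\]

\begin{lemma}[Smoothing preserves large values]\label{large}
If $w\geqslant0$, then for every measurable $S\subseteq\{|x|\leqslant R\}$ and every $s>0$,
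\begin{equation}
\Big(\int_Sw^2d\lambda\Big)^2\leqslant e^{18sR^2}\int_Sw\,w_s\,d\lambda .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Let $f=w\mathbf 1_S$, and write $f(x,p)=\int B(x,y)e^{-ip\cdot y}dy$ in the $L^2$ sense. Plancherel's theorem and Lemma \ref{bands} give $\int_Sw^2d\lambda=\int\langle B,K^\xi\rangle\,d\mu(\xi)$. By (\ref{bandnorm}) and the support property,
\[
\Big(\int_Sw^2d\lambda\Big)^2\leqslant\sup_\xi\iint_{|y-\xi|\leqslant6R}|B|^2\leqslant e^{18sR^2}\sup_\xi\iint|B|^2e^{-s|y-\xi|^2/2}.
\]
The last double integral is the scalar product in $L^2(d\lambda)$ of $f$ with its convolution in $p$ by $e^{-i\xi\cdot p}\gamma_s(p)$. Since $0\leqslant f\leqslant w$, this convolution has modulus at most $w_s$. The claim follows.

\begin{lemma}[Complex translations]\label{complex}
Let $R,\mu$ be as in Lemma \ref{bands}, and let $s,\theta>0$. There is a function $\Theta\geqslant0$ with $\int\Theta\,d\lambda\leqslant e^{36(s+\theta)R^2}$ such that
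\begin{equation}\label{complexbound}
|w_s(x,p+\zeta)|^2\leqslant\Theta(x,p)\,e^{|\zeta|^2/\theta}\int e^{2\xi\cdot\Im\zeta-s|\xi|^2/2}\,d\mu(\xi)
\end{equation}
for almost every $x$ with $|x|\leqslant R$, all $p\in\R^n$ and all $\zeta\in\C^n$.
\end{lemma}

\noindent{\bf Proof:} For each multi-index $\alpha$ set
\[
F_\alpha^\xi(x,p)=\int K^\xi(x,y)\,(y-\xi)^\alpha\,e^{-ip\cdot y-s|y|^2/2+s|\xi|^2/4}\,dy .
\]
Insert Lemma \ref{bands} into (\ref{smooth}), and expand $e^{-i\zeta\cdot(y-\xi)}$ on the ball $|y-\xi|\leqslant6R$. This gives
\[
w_s(x,p+\zeta)=\int e^{-i\zeta\cdot\xi-s|\xi|^2/4}\sum_\alpha\frac{(-i\zeta)^\alpha}{\alpha!}F^\xi_\alpha(x,p)\,d\mu(\xi).
\]
The Cauchy--Schwarz inequality in $(\xi,\alpha)$ yields (\ref{complexbound}) with
\[
\Theta=\int\sum_\alpha\frac{\theta^{|\alpha|}}{\alpha!}|F_\alpha^\xi|^2\,d\mu(\xi).
\]
By Plancherel's theorem,
\[
\int\Theta\,d\lambda=\iiint|K^\xi|^2\,e^{\theta|y-\xi|^2-s|y|^2+s|\xi|^2/2}\,dx\,dy\,d\mu(\xi).
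\]
Since $|\xi|^2/2\leqslant|y|^2+|y-\xi|^2$, the exponent is at most $36(s+\theta)R^2$ on the support of $K^\xi$. Now use (\ref{bandnorm}).

\subsection{Dilations and subharmonic functions}

The measure $\mu$ in (\ref{complexbound}) is arbitrary. We therefore need a dilation whose direction is sub-Gaussian against every fixed $\xi$. We obtain it by dilating about the conditional mean given a noisy observation.

\begin{lemma}[Dilation about a random center]\label{dilation}
Let $(x,p)$ be a random point with density $q$ with respect to $\lambda$. Assume that $\int q^2d\lambda\leqslant4$ and that $|p|\leqslant2\sqrt n$ almost surely. On an extended probability space there is a random vector $v\in\R^n$ with
\begin{equation}\label{subg}
|v|\leqslant4\sqrt n,\qquad\E\,e^{\xi\cdot v}\leqslant e^{16|\xi|^2}\quad(\xi\in\R^n),
\end{equation}
and there is a number $b\in[\frac12,1]$, such that
\begin{equation}\label{dil}
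\E\ln F(x,p+tv)\leqslant\ln\Big(4\int F\,d\lambda\Big)-nbt+\tfrac54nt^2
\end{equation}
for all $0\leqslant F\in L^1(d\lambda)$ and all real $t$ with $|t|\leqslant\frac12$.
\end{lemma}

\noindent{\bf Proof:} Let $g$ be independent of $(x,p)$ with density $\gamma_8$. Set
\[
Y=p+g,\qquad\hat p(Y)=\E[p\mid Y],\qquad v=p-\hat p(Y)=\E[g\mid Y]-g .
\]
Clearly $|v|\leqslant4\sqrt n$. The Cauchy--Schwarz and Jensen inequalities give
\[
\E\,e^{\xi\cdot v}\leqslant\big(\E\,e^{2\xi\cdot g}\big)^{1/2}\big(\E\,e^{-2\xi\cdot g}\big)^{1/2}=e^{16|\xi|^2}.
\]
Since $\E|v|^2\leqslant\E|p|^2$, the number $\kappa=\E|v|^2/(8n)$ is at most $\frac12$. Since $v$ is orthogonal to functions of $Y$, we have $\E\,g\cdot v=-\E|v|^2$.

For fixed $Y$, the map $p\mapsto p+tv$ is affine with Jacobian $(1+t)^n$. Hence
\[
\iint(1+t)^nF(x,p+tv)\,\gamma_8(Y-p-tv)\,d\lambda\,dY=\int F\,d\lambda .
\]
The joint density of $(x,p,Y)$ is $q(x,p)\gamma_8(Y-p)$. Applying Jensen's inequality to the ratio of the integrand to this density, we get
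\[
\E\ln F(x,p+tv)\leqslant\ln\int F\,d\lambda+\E\ln q-n\ln(1+t)+\frac{\E(|g-tv|^2-|g|^2)}{16}.
\]
Here $\E\ln q\leqslant\ln\int q^2d\lambda\leqslant\ln4$, and the last term equals $n\kappa(t+t^2/2)$. As $\ln(1+t)\geqslant t-t^2$ for $|t|\leqslant\frac12$, inequality (\ref{dil}) holds with $b=1-\kappa$.

\begin{lemma}[A corner forces a negative value]\label{corner}
Let $U$ be subharmonic in $\C$, and let $\tau,A>0$. Suppose that $U(t)\leqslant-|t|/16$ on $[-\tau,\tau]$ and that $U\leqslant A\tau$ on the circle $|t|=\tau$. Then
\begin{equation}
U(0)\leqslant-\tau\,e^{-4\pi^2(2A+3)} .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} On the upper half-disc consider the bounded harmonic function
\[
V(t)=\frac1{8\pi}\Im\Big(t\log\frac t{i\tau}\Big)+\frac{2(A+1)\tau}\pi\arg\frac{\tau+t}{\tau-t}.
\]
Note that
\[
\Im\Big(t\log\frac t{i\tau}\Big)=\Im t\,\ln\frac{|t|}\tau+\Re t\,\Big(\arg t-\frac\pi2\Big),
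\]
and that the second term is nonpositive. On the diameter $V=-|t|/16$, and on the arc $V\geqslant A\tau$. The maximum principle gives $U\leqslant V$.

For $t=\delta e^{i\varphi}$ with $0<\delta<\tau$ and $0\leqslant\varphi\leqslant\pi$, we have $\arg\frac{\tau+t}{\tau-t}\leqslant2\delta/\tau$. Therefore
\[
U(\delta e^{i\varphi})\leqslant-\frac{\delta|\sin\varphi|}{8\pi}\ln\frac\tau\delta+2(A+1)\delta .
\]
The same bound holds in the lower half-disc. Averaging over the circle,
\[
U(0)\leqslant-\frac\delta{4\pi^2}\ln\frac\tau\delta+2(A+1)\delta .
\]
It remains to choose $\delta=\tau e^{-4\pi^2(2A+3)}$.

\subsection{The entropy per mode}\label{s43}

\begin{theorem}[A gap proportional to the number of modes]\label{thmB}
Let $\rho$ be a Wigner-positive state of $n$ modes with $\tr N\rho\leqslant En$, and put $\nu=E+\frac12$. Then $H(\rho)\geqslant n\,e^{-9000\nu}$.
\end{theorem}

\noindent{\bf Proof:} We first select a set on which a smoothed version of $w$ is large. We then dilate a random point of this set and apply Lemma \ref{corner}. The parameters are
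\begin{equation}\label{param}
\tau=\frac{e^{-4320\nu}}{18432\,\nu^2},\qquad s=128\tau^2,\qquad\eta=72s\nu^2=\frac\tau2\,e^{-4320\nu}.
\end{equation}

\medskip
\noindent{\em A typical set.} The energy bound gives $\int|x|^2d\Prob\int|p|^2d\Prob\leqslant\nu^2n^2$. After a unitary dilation we may assume that
\[
\int|p|^2d\Prob=n,\qquad\int|x|^2d\Prob\leqslant\nu^2n .
\]
In particular $H(\rho)<\infty$. Fix $\varepsilon>H(\rho)/n$.

Replacing $\rho$ by a tensor power preserves all these conditions, so we may take $n$ as large as we wish. Put $R=2\nu\sqrt n$. By the law of large numbers, the probability of
\[
\Omega_0=\{w\geqslant e^{-\varepsilon n},\ |x|\leqslant R,\ |p|\leqslant2\sqrt n\}
\]
tends to one along the tensor powers.

Let $S=\Omega_0\cap\{w_s<e^{-(3\varepsilon+\eta)n}\}$. Since $18sR^2=\eta n$, Lemma \ref{large} gives
\[
e^{-2\varepsilon n}\,\Prob(S)^2\leqslant e^{-3\varepsilon n}\,\Prob(S).
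\]
Thus $\Prob(S)\leqslant e^{-\varepsilon n}$, and $\Omega=\Omega_0\setminus S$ has probability at least $\frac12$ for large $n$.

By (\ref{moyal}), the density $q=w\mathbf 1_\Omega/\Prob(\Omega)$ satisfies the assumptions of Lemma \ref{dilation}. With $(x,p)$, $v$ and $b$ as in that lemma, define
\begin{equation}
u(t)=\frac1n\,\E\ln|w_s(x,p+tv)|,\qquad t\in\C .
\end{equation}
The integrand is subharmonic in $t$. By (\ref{growth}) and (\ref{subg}) it is locally bounded above, uniformly on the probability space. Hence $u$ is subharmonic. The definition of $\Omega$ gives
\begin{equation}\label{u0}
u(0)\geqslant-3\varepsilon-\eta .
\end{equation}

\medskip
\noindent{\em Real $t$.} We have $w_s\geqslant0$, $\int w_s\,d\lambda=1$ and $\int w_s^2\,d\lambda\leqslant1$. Apply (\ref{dil}) with $F=w_s$ for $t\geqslant0$, and with $F=w_s^2$ for $t\leqslant0$. This yields
\[
u(t)\leqslant\frac{\ln4}n+\frac54t^2-
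\begin{cases}bt,&0\leqslant t\leqslant\frac12,\\ bt/2,&-\frac12\leqslant t\leqslant0.\end{cases}
\]
Consider the subharmonic function
\[
U(t)=u(t)+\tfrac34b\,\Re t-\frac{\ln4}n .
\]
Since $b\geqslant\frac12$ and $\tau\leqslant\frac1{20}$, it satisfies
\begin{equation}\label{Ureal}
U(t)\leqslant-\tfrac b4|t|+\tfrac54t^2\leqslant-\tfrac1{16}|t|,\qquad-\tau\leqslant t\leqslant\tau .
\end{equation}

\medskip
\noindent{\em Complex $t$.} Let $|t|\leqslant\tau$. Use Lemma \ref{complex} with $\zeta=tv$ and $\theta=\tau/(3\nu)$, and take the expectation of the logarithm of (\ref{complexbound}). There are three terms.

By (\ref{dil}) at $t=0$, the first satisfies
\[
\E\ln\Theta(x,p)\leqslant\ln4+144(s+\theta)\nu^2n=\ln4+(2\eta+48\nu\tau)n .
\]
By (\ref{subg}), the second satisfies $|tv|^2/\theta\leqslant48\nu\tau n$. By Jensen's inequality and (\ref{subg}), the third satisfies
\[
\E\ln\int e^{2\Im t\;\xi\cdot v-s|\xi|^2/2}d\mu(\xi)\leqslant\ln\int e^{(64\tau^2-s/2)|\xi|^2}d\mu(\xi)=0 .
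\]
Add these bounds and divide by $2n$. Since $\eta\leqslant\tau/2$ and $\nu\geqslant\frac12$, we obtain
\begin{equation}\label{Ucomplex}
U(t)\leqslant48\nu\tau+\eta+\tfrac34\tau\leqslant51\nu\tau,\qquad|t|\leqslant\tau .
\end{equation}

\medskip
\noindent{\em Conclusion.} By (\ref{Ureal}) and (\ref{Ucomplex}), Lemma \ref{corner} applies with $A=51\nu$. As $4\pi^2(102\nu+3)\leqslant4320\nu$, it gives $U(0)\leqslant-2\eta$. Together with (\ref{u0}) this means
\[
3\varepsilon+\frac{\ln4}n\geqslant\eta .
\]
Letting the tensor power tend to infinity, we find
\[
\varepsilon\geqslant\frac\eta3=\frac{e^{-8640\nu}}{110592\,\nu^2}\geqslant e^{-9000\nu}.
\]
Since $\varepsilon>H(\rho)/n$ was arbitrary, the theorem follows.

\medskip
\noindent{\bf Remark on the parameters:} Smoothing costs $O(s)$ in (\ref{u0}), and it provides a disc of radius of order $\sqrt s$ in (\ref{Ucomplex}). The gain in Lemma \ref{corner} is proportional to this radius. The choice (\ref{param}) makes $s$ small enough for the gain to exceed the cost.

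\section{States of low entropy near the vacuum}\label{s5}

\subsection{A bounded modulation in one mode}

In this subsection $n=1$ and $z=(x,p)$. We write $|j\rangle$ for the Fock basis, $P_0=|0\rangle\langle0|$ for the vacuum, and $W_0=\pi^{-1}e^{-|z|^2}$ for its Wigner function. Recall that the thermal operators $a^N$, $0<a<1$, have positive Gaussian Wigner functions.

The counterexamples of \cite{He,VCC} rest on the following observation. A coherence of size $\varepsilon$ between $|0\rangle$ and $|d\rangle$ produces a relative entropy of order $2^d\varepsilon^2$, at an energy cost of order $d\varepsilon^2$. We use this mechanism, as well as the thermal repair of \cite{He}. We give up operator positivity in a single mode, in order to have two operators whose average is exactly $P_0$.

\begin{lemma}[One-mode building block]\label{block}
Let $d\geqslant16$ be an integer, and set
\[
\varepsilon=\frac{d^{-3d}}{6d},\qquad\Delta=2^{d-3}\varepsilon^2,\qquad\Lambda=e^{N/d}.
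\]
There are self-adjoint trace-class operators $A_\pm=P_0\pm X$ and $M_\pm$, all with nonnegative Wigner functions, such that:
\begin{enumerate}
\item $NX$ is trace class, $\tr X=\tr NX=0$, and $\tr A_\pm^2\leqslant1+4\varepsilon^2$;
\item $W_{A_\pm}\leqslant1$, and the entropy of $W_{A_\pm}$ is at most $1+\ln\pi-\Delta$;
\item $-M_\pm\leqslant\Lambda A_\pm\Lambda\leqslant M_\pm$, $\ \tr M_\pm\leqslant1+120d\varepsilon^2$, and $\tr NM_\pm<\infty$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Let $a^*$ be the creation operator, and define
\[
T(b)=\Big(\frac2{1+b}\Big)^{d+1}\frac{(a^*)^d}{\sqrt{d!}}\Big(\frac{1-b}{1+b}\Big)^N,\qquad\text{so that}\quad T(1)=|d\rangle\langle0| .
\]
By Mehler's formula, $\big(\frac{1-b}{1+b}\big)^N$ has Wigner function $\frac{1+b}{2\pi}e^{-b|z|^2}$. With $\alpha=(x+ip)/\sqrt2$, left multiplication by $a^*$ acts on Wigner functions as $\bar\alpha-\frac12\partial_\alpha$. Hence
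\begin{equation}\label{WT}
W_{T(b)}=\frac1\pi\,\frac{(2\bar\alpha)^d}{\sqrt{d!}}\,e^{-b|z|^2}.
\end{equation}

Put $\delta=d^{-6}$ and $D=\sum_{j=0}^d(-1)^j\binom djT(1+j\delta)$. We define
\[
X=X_0+X_1,\qquad X_0=\varepsilon\big(|d\rangle\langle0|+|0\rangle\langle d|\big),\qquad X_1=-\varepsilon(D+D^*).
\]
For complex $b$ with $|b-1|\leqslant1/(4d)$, the operator $\Lambda^2T(b)\Lambda^2$ is a weighted shift $|j\rangle\mapsto|j+d\rangle$. Its weights are holomorphic in $b$ and have modulus at most
\[
\tfrac43\,e^{2+4j/d}\binom{d+j}j^{1/2}(4d)^{-j}\leqslant10,
\]
because $\binom{d+j}j\leqslant(d+1)^j$. The operator $D$ is a finite difference of order $d$ and step $\delta$. Cauchy's estimate on discs of radius $1/(8d)$ therefore gives
\[
\|\Lambda^2X_1\Lambda^2\|\leqslant20\,\varepsilon\,d!\,(8d\delta)^d\leqslant20\,\varepsilon\,(8d^{-4})^d\leqslant\varepsilon^2 .
\]
It follows that $X$ and $NX$ are trace class, and that
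\begin{equation}\label{X1}
\pm X_1\leqslant\varepsilon^2\Lambda^{-2},\qquad\pm\Lambda X_1\Lambda\leqslant\varepsilon^2\Lambda^{-2}.
\end{equation}
Since $\tr\Lambda^{-2}\leqslant d$, the Hilbert--Schmidt norm of $X$ is at most $\sqrt2\,\varepsilon+d\varepsilon^2\leqslant2\varepsilon$. All diagonal entries of $X$ vanish. This proves part 1.

By (\ref{WT}), $W_X=W_0\phi$ with
\[
\phi=2\varepsilon\,\frac{\Re\,(2\bar\alpha)^d}{\sqrt{d!}}\,\chi(|z|^2),\qquad\chi(y)=1-(1-e^{-\delta y})^d .
\]
We have $0\leqslant\chi(y)\leqslant de^{-\delta y}$ and $(2\delta y)^d/d!\leqslant e^{2\delta y}$. Thus
\begin{equation}\label{phi}
|\phi|\leqslant2\varepsilon d\,\delta^{-d/2}=\tfrac13 ,
\end{equation}
and in particular $0\leqslant W_{A_\pm}\leqslant1$.

Next, $\chi\geqslant\frac12$ on $[0,2d+2]$. By Markov's inequality, this interval carries at least half the mass of the density $y^de^{-y}/d!$. Therefore
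\[
\int W_0\phi^2=2^{d+1}\varepsilon^2\int_0^\infty\chi(y)^2\,\frac{y^de^{-y}}{d!}\,dy\geqslant2\Delta .
\]
The densities $W_0(1\pm\phi)$ differ by a rotation, so they have the same entropy. Their average entropy is
\[
1+\ln\pi-\frac12\int W_0\big[(1+\phi)\ln(1+\phi)+(1-\phi)\ln(1-\phi)\big].
\]
The bracket is at least $\phi^2$, which proves part 2.

Finally, set
\[
M_\pm=P_0\pm eX+120\,\varepsilon^2\Lambda^{-2}.
\]
Its Wigner function is nonnegative by (\ref{phi}), and the trace bounds are immediate. We have $\Lambda A_\pm\Lambda=P_0\pm eX_0\pm\Lambda X_1\Lambda$ and
\[
P_0\pm eX_0\geqslant-e^2\varepsilon^2|d\rangle\langle d|\geqslant-e^4\varepsilon^2\Lambda^{-2}.
\]
Together with (\ref{X1}), this shows that $M_\pm-\Lambda A_\pm\Lambda$ and $M_\pm+\Lambda A_\pm\Lambda$ are both at least $(120-2e^4-e-1)\varepsilon^2\Lambda^{-2}\geqslant0$. Part 3 follows.

\subsection{Random mixtures and restoration of positivity}\label{s52}

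\begin{theorem}[Linear deficit at exponentially small energy]\label{thmC}
There is $c>0$ such that for all large $n$ there is a Wigner-positive state of $n$ modes with $\tr N\rho\leqslant e^{-cn}$ and $h(\rho)\leqslant n(1+\ln\pi-c)$.
\end{theorem}

\noindent{\bf Remark:} {\em Approximating an average by a random sample of products is the covering method of information theory \cite{Wyn,AW}. Here the sample is large enough to approximate the vacuum as an operator, but too small to recover its Wigner entropy.}

\medskip
\noindent{\bf Proof:} Use the notation of Lemma \ref{block}, and put $\kappa=121d^2\varepsilon^2<\frac12$. We have $\ln(1/\kappa)=O(d\ln d)$, while $\Delta=2^{d-3}\varepsilon^2$. We can therefore fix $d$ so large that
\begin{equation}\label{choice}
2\varepsilon^2+\kappa\ln\frac1\kappa+\ln\frac1{1-\kappa}<\frac\Delta4 .
\end{equation}
From now on $N$ and $\Lambda=e^{N/d}$ act on $n$ modes. We write $P_k$ for the projection onto $N=k$, and $\Pi=\sum_{k\leqslant\kappa n}P_k$.

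\medskip
\noindent{\em The mixture.} For $\sigma\in\{+,-\}^n$ let $A_\sigma=\bigotimes_iA_{\sigma_i}$ and $M_\sigma=\bigotimes_iM_{\sigma_i}$. Take $J=\lceil e^{\Delta n/2}\rceil$ independent uniform sign vectors $\sigma^1,\dots,\sigma^J$, and set
\[
A=\frac1J\sum_{j=1}^JA_{\sigma^j},\qquad M=\frac1J\sum_{j=1}^JM_{\sigma^j}.
\]
Each $A_{\sigma^j}$ has mean $P_0$. The mean square Hilbert--Schmidt norm of $A-P_0$ is thus at most $(1+4\varepsilon^2)^n/J$. Fix a sample for which
\begin{equation}\label{sample}
\|A-P_0\|\leqslant e^{(2\varepsilon^2-\Delta/4)n}.
\end{equation}
We have $\tr A=1$, $\tr NA=0$ and $0\leqslant W_A\leqslant1$. The entropy of a mixture of $J$ densities exceeds their mean entropy by at most $\ln J$. Hence
\begin{equation}\label{entA}
0\leqslant-\int W_A\ln W_A\leqslant n\Big(1+\ln\pi-\frac\Delta2\Big)+\ln2 .
\end{equation}
The operator $A$ need not be positive. We now dominate $\pm(A-P_0)$ by an operator with nonnegative Wigner function and exponentially small trace.

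\medskip
\noindent{\em Low photon numbers.} Since $\Pi\leqslant\kappa^{N-\kappa n}$, inequality (\ref{sample}) gives
\[
\pm\Pi(A-P_0)\Pi\leqslant B_1:=e^{(2\varepsilon^2-\Delta/4)n}\,\kappa^{N-\kappa n}.
\]
This is a multiple of a thermal state. As $\tr\kappa^N=(1-\kappa)^{-n}$, its trace is exponentially small by (\ref{choice}).

\medskip
\noindent{\em High photon numbers.} A relation $-M\leqslant L\leqslant M$ means that $L=M^{1/2}CM^{1/2}$ for a self-adjoint contraction $C$. Such relations are preserved by tensor products and by averages. Thus $-M\leqslant\Lambda A\Lambda\leqslant M$.

For a vector $\psi$ put $m_k=\langle P_k\psi,MP_k\psi\rangle$. Then
\[
|\langle P_k\psi,AP_l\psi\rangle|\leqslant e^{-(k+l)/d}\sqrt{m_km_l}.
\]
Sum over the pairs with $\max(k,l)>\kappa n$. The Cauchy--Schwarz inequality and $\sum_{k\geqslant0}e^{-2k/d}\leqslant d$ give
\[
\pm(A-\Pi A\Pi)\leqslant B_2:=2d\,e^{-\kappa n/d}\sum_kP_kMP_k .
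\]
The sum on the right is the average of $e^{i\theta N}Me^{-i\theta N}$ over $\theta\in[0,2\pi]$. These conjugations rotate phase space, so $W_{B_2}\geqslant0$. Moreover
\[
\tr B_2\leqslant2d\,e^{-121d\varepsilon^2n}\,e^{120d\varepsilon^2n}=2d\,e^{-d\varepsilon^2n}.
\]

\medskip
\noindent{\em Conclusion.} Let $B=B_1+B_2$. The last two steps give $A+B\geqslant P_0\geqslant0$, so
\[
\rho=\frac{A+B}{1+\tr B}
\]
is a Wigner-positive state. The trace of $B$ is exponentially small. The state $B/\tr B$ has mean photon number $O(n)$, and therefore Wigner entropy $O(n)$, by the Gaussian bound on entropy at given variance.

It follows that $\tr N\rho\leqslant\tr NB$ is exponentially small. Applying the bound for mixtures once more, together with (\ref{entA}), we get
\[
h(\rho)\leqslant n\Big(1+\ln\pi-\frac\Delta2\Big)+O(1).
\]
Any sufficiently small $c>0$ now has the required properties.

\medskip
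For comparison, here is the corresponding one-mode result in our notation.

\begin{theorem}[He \cite{He}]\label{He}
There are constants $\gamma\approx0.7412$ and $\beta\approx0.5861$ such that $1+\ln\pi-h_1(E)$ is of order $E^\gamma/\ln^\beta(1/E)$ as $E\downarrow0$.
\end{theorem}

In one mode the deficit therefore vanishes with the energy. By Corollary \ref{C1}, the deficit per mode in the limit of many modes is at least $c$ at every positive energy, although it is zero at $E=0$. Consequently $h_n(E)<n\,h_1(E)$ for every sufficiently small $E>0$ and all large $n$.

\end{document}
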